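\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}[section]
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Weak doubling of planar and minor-free metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weak doubling conjecture for planar graphs: there is a constant
$c$ such that for any set $S$ of vertices of a planar graph and any $\delta>0$,
some $v\in S$ has the property that $B_{2\delta}(v)\cap S$ can be covered by $c$
balls of radius $\delta$. The same holds for polygons with holes, which answers
a question of Chepoi, Estellon, and Naves. More generally, any finite family of
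balls of arbitrary radii in a proper geodesic space excluding $K_t$ as a minor
contains a ball such that $O(t^3\log^2 t)$ points pierce all the balls meeting
it. For geodesic metrics of Euler genus $g$, in particular for all such metrics
on surfaces, the optimal number of points is $\Theta(\sqrt{g\log g})$.
\end{abstract}

\maketitle

\section{Introduction}

Two numbers measure the size of a subset $S$ of a metric space at a scale
$\delta$: the least number $\rho_\delta(S)$ of $\delta$-balls covering $S$, and
the largest number $\nu_\delta(S)$ of disjoint $\delta$-balls centered in $S$.
They are the optima of a pair of dual problems, and
$\nu_\delta(S)\le\rho_\delta(S)$. In a doubling space the two numbers are
within a constant factor of each other, for a local reason. Take any point of
$S$, cover its $2\delta$-neighborhood by a bounded number of $\delta$-balls,
and continue with what is left.

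Planar metrics are far from doubling; already stars are not. However, the
greedy argument only needs \emph{one} good point in each set. In a tree, the
point of $S$ farthest from a root will do. Chepoi, Estellon, and Naves
\cite{CEN} called the existence of such a point the \emph{weak doubling
property}, and proved that in a Busemann surface an end of a diametral pair is
good, with 19 balls. They recalled the conjecture that planar graphs are weakly
doubling (see \cite[Section 2.3]{CEN}, where it is traced to
\cite[Problem 5]{Ca}), and asked whether polygons with holes are
\cite[Question 4.2]{CEN}. The global consequence $\rho_\delta\le c\nu_\delta$
was later established for all minor-free graphs by Bousquet et al.\ \cite{B+},
by an argument that does not produce a good point.

In this note we show that good points exist in every geodesic space excluding a
minor. No curvature assumption is needed, and the balls may have different
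radii. For metrics on surfaces we also determine the order of the best constant
as a function of the genus. In this generality a good point cannot be chosen
independently of $\delta$, and diametral pairs are of no help
(Remark~\ref{rem:scale}). We find it instead in the support of a nearly optimal
fractional packing.

\section{Preliminaries and main results}

We first describe the spaces and the parameters under consideration. Then we
review earlier work and state the results.

\subsection{Minor-free geodesic spaces}

Throughout, $(X,d)$ is a \emph{proper geodesic space}: closed balls are compact
and any two points are joined by a geodesic. A \emph{ball}
$B_r(c)=\{z: d(c,z)\le r\}$ is always given together with its center $c$ and its
radius $r\ge0$, and points are regarded as balls of radius $0$. Two balls
$B_r(c)$ and $B_{r'}(c')$ meet if and only if $d(c,c')\le r+r'$.

A \emph{graph in $X$} is a finite simple graph topologically embedded in $X$.
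For $t\ge4$, we call $X$ \emph{$K_t$-minor-free} if no graph in $X$ has a
$K_t$-minor. We say that $X$ has \emph{genus at most $g$} if every graph in $X$
does. Here and below, genus means Euler genus. The main examples are the
following.
\begin{itemize}
\item[(1)] The \emph{metric graph} of a finite connected graph $G$ with positive
edge lengths, in which every edge is a segment of that length. It is
$K_t$-minor-free, or of genus at most $g$, whenever $G$ is.
\item[(2)] Complete Busemann surfaces, and polygons with holes (in the plane or
on a Busemann surface) with their intrinsic metric. They have genus $0$.
\item[(3)] Any proper geodesic metric on a surface of genus $g$, with or without
boundary.
\end{itemize}

We use the following standard facts \cite{MT}. A simple graph with $n$ vertices
and genus at most $g$ has at most $3n+3g$ edges. If $K_{3,m}$ has genus at most
$g$, then $m\le 2g+2$. The genus of a graph is at most its number of edges, and
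it is the sum of the genera of its components. We also use the theorem of
Kostochka \cite{Ko} and Thomason \cite{Th} that a $K_t$-minor-free graph with
$n$ vertices has $O(nt\sqrt{\log t})$ edges. All implied constants in this note
are absolute.

\subsection{Covering and packing with balls}

Let $\F$ be a family of balls. We write $\nu(\F)$ for the largest number of
pairwise disjoint members of $\F$, and $\tau(\F)$ for the least size of a
\emph{transversal}, i.e., of a set of points meeting all members. For $B\in\F$,
let $N_\F(B)$ consist of the members of $\F$ that meet $B$, including $B$. We
call $\F$ \emph{tame} if it is nonempty, its union is bounded, and
$\tau(\F)<\infty$. Nonempty finite families are tame.

The space $X$ has the \emph{weak doubling property with constant $c$} \cite{CEN}
if for every $\delta>0$, every nonempty compact set $S\subseteq X$ contains a
point $v$ such that $B_{2\delta}(v)\cap S$ can be covered by $c$ balls of radius
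$\delta$. The family $\F=\{B_\delta(w):w\in S\}$ is tame, and the condition on
$v$ says exactly that $\tau(N_\F(B_\delta(v)))\le c$.

Suppose now that $\F$ is finite. A \emph{fractional packing} is a function
$x:\F\to[0,1]$ such that $\sum_{B\ni z}x_B\le1$ for all $z\in X$. A
\emph{fractional transversal} is a finitely supported function $\mu:X\to[0,1]$
such that $\mu(B)\ge1$ for all $B\in\F$. Their total weights are denoted by
$|x|$ and $|\mu|$. By linear programming duality, $\max|x|=\min|\mu|$, and this
value is denoted by $\tau^*(\F)$.

For a ball $A=B_r(c)$ put $f_A(z)=r-d(c,z)$. The \emph{Delaunay graph} of a list
of balls $A_1,\dots,A_n$ (repetitions are allowed) has vertex set
$\{1,\dots,n\}$, and $ij$ is an edge if some point $z$, called a \emph{witness},
satisfies
\[
\min\{f_{A_i}(z),f_{A_j}(z)\}>f_{A_k}(z)\quad\text{for all }k\ne i,j.
\]
For $a\ge1$ and $b\ge0$, we call $X$ \emph{$(a,b)$-sparse} if the Delaunay graph
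of any list of $n$ balls has at most $an+b$ edges.

\subsection{Related work}

Chepoi, Estellon, and Vax\`es \cite{CEV} proved that a planar graph of diameter
at most $2\delta$ is covered by a bounded number of $\delta$-balls. Borradaile
and Chambers \cite{BC} extended this to each fixed surface, and Bousquet and
Thomass\'e \cite{BT} obtained a polynomial bound on $\rho_\delta$ in terms of
$\nu_\delta$ for minor-free graphs. Bousquet et al.\ \cite{B+} proved that
$\tau(\F)\le c_t\nu(\F)$ for all families of balls in a $K_t$-minor-free graph,
with $c_t$ at least exponential in $t$. Such an inequality does not by itself
provide a good ball. Indeed, a set system whose intersection graph is $K_{n,n}$
has $\tau=\nu$, although each neighborhood needs $n$ points.

The closest predecessor of our method is the theorem of Pinchasi \cite{Pi} that
any finite family of pseudodiscs in the plane has a member meeting at most 156
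pairwise disjoint members. It applies to geodesic discs in a simple polygon,
which can be perturbed into pseudodiscs \cite{BKMT}. Balls in a planar graph,
on the other hand, can pierce one another \cite{BrCh}. We borrow from Pinchasi
the idea of shrinking each neighbor of a member of a large packing until it
meets few members of that packing. We apply it to fractional packings and
combine it with a transversal of the shrunken balls. This bounds piercing
numbers directly and leads to the correct dependence on the genus.

Three other known ideas are used. The first is that Voronoi diagrams of balls
yield minors \cite{CEV,BT,B+,BrCh}; Lemma~\ref{lem:delaunay} is the version that
we need. The second is the sampling method of Clarkson and Shor \cite{CS}. The
third is the repeated thinning of a fractional transversal, due to Varadarajan
\cite{Va} and Chan et al.\ \cite{CGKS}. For each fixed surface, polynomial bounds
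on the number of distance profiles are given in \cite{KPPS}. Here we need the
number of subsets cut out by balls to be linear in the genus, which is
Lemma~\ref{lem:traces}.

\subsection{The main results}

\begin{theorem}\label{thm:minor}
Any tame family $\F$ of balls in a $K_t$-minor-free proper geodesic space
contains a ball $B$ with $\tau(N_\F(B))=O(t^3\log^2t)$. In particular, such a
space has the weak doubling property with constant $O(t^3\log^2t)$.
\end{theorem}

\begin{theorem}\label{thm:genus}
Let $g\ge2$. Any tame family $\F$ of balls in a proper geodesic space of genus
at most $g$ contains a ball $B$ with $\tau(N_\F(B))=O(\sqrt{g\log g})$. In
particular, such a space has the weak doubling property with constant
$O(\sqrt{g\log g})$. Both bounds are optimal up to a constant factor.
\end{theorem}

\begin{corollary}\label{cor:planar}
Planar graphs with arbitrary positive edge lengths, and polygons with holes in
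the plane or on a Busemann surface, have the weak doubling property with an
absolute constant. For graphs, the covering balls can be centered at vertices.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:minor} with $t=5$. A $\delta$-ball centered inside an
edge $uv$ contains only vertices of $B_\delta(u)\cup B_\delta(v)$, so moving the
centers to vertices at most doubles their number.
\end{proof}

The next corollary extends to all minor-free graphs, in an approximate form, the
fact that powers of trees are chordal.

\begin{corollary}\label{cor:order}
Let $c$ be the bound in Theorem~\ref{thm:minor} or Theorem~\ref{thm:genus}. Any
finite family $\F$ of balls in the corresponding space can be ordered so that,
for each $B$, the members of $N_\F(B)$ not preceding $B$ are pierced by $c$
points. Hence $\tau(\F)\le c\,\nu(\F)$. If $G$ is a $K_t$-minor-free graph
(respectively, a graph of genus at most $g$), then every nonempty induced
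subgraph of every power $G^r$ has a vertex whose closed neighborhood is a union
of $c$ cliques.
\end{corollary}

\begin{proof}
To get the order, repeatedly remove the ball given by the theorem. Next,
repeatedly take the first remaining ball, pierce the remaining balls meeting it
by $c$ points, and discard them. The balls taken are pairwise disjoint, so
$\tau\le c\nu$. Finally, if $G$ is connected, then $G^r$ is the intersection
graph of the balls of radius $r/2$ around the vertices in the metric graph of
$G$, and balls with a common point form a clique.
\end{proof}

For classes of weighted graphs, excluding a minor is also necessary.

\begin{corollary}
Let $\mathcal G$ be a class of graphs closed under taking subgraphs. The metric
graphs of the connected members of $\mathcal G$, with arbitrary positive edge
lengths, have the weak doubling property with a common constant if and only if
some $K_t$ is a minor of no member of $\mathcal G$.
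\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:minor}. If a member has a $K_t$-minor, then
$\mathcal G$ contains a graph consisting of $t$ disjoint trees and one edge
between each two of them. Give these edges length $1$ and each tree total length
at most $1/4$. Let $S$ contain one vertex of each tree and let $\delta=3/4$. Then
$S$ has diameter at most $2\delta$, and a $\delta$-ball meets at most two trees.
Thus the constant is at least $t/2$.
\end{proof}

The theorems follow from three propositions. The first is the main step. It
divides a transversal of an enlarged family among the members of a fractional
packing so that one member receives little. We say that a finite family is in
\emph{general position} if all its radii are positive and no two of its balls
$B_r(c),B_{r'}(c')$ satisfy $d(c,c')=r+r'$.

\begin{proposition}\label{prop:main}
Let $X$ be $(a,b)$-sparse, let $\F$ be a finite family of balls in general
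position, and let $x$ be a fractional packing of $\F$ with $M:=|x|>0$. There is
a finite family of balls $\F^+\supseteq\F$ such that
\[
\tau^*(\F^+)\le\tau^*(\F)+M+4b/a
\]
and the following holds. For every fractional transversal $\mu$ of $\F^+$ there
are a ball $B\in\F$ with $x_B>0$ and a set $U\subseteq X$ such that the
restriction of $\mu$ to $U$ is a fractional transversal of $N_\F(B)$ and
\[
\mu(U)\le 8a+\frac{128a^2|\mu|+512ab}{M}.
\]
\end{proposition}

The second proposition rounds fractional transversals on surfaces. In part
(ii), the genus contributes only an additive term.

\begin{proposition}\label{prop:round}
Let $\F$ be a nonempty finite family of balls in a proper geodesic space of
genus at most $g$, and let $\tau^*=\tau^*(\F)$. Then
\begin{itemize}
\item[(i)] $\tau(\F)=O\big(\tau^*\log((g+2)\tau^*)\big)$;
\item[(ii)] $\tau(\F)=O(\tau^*+g)$.
\end{itemize}
\end{proposition}

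The third provides the lower bounds.

\begin{proposition}\label{prop:lower}
For every $g\ge2$ there is a metric graph of genus at most $g$ containing a
finite set $S$ of diameter at most $3$ with
$\rho_{3/2}(S)=\Omega(\sqrt{g\log g})$. For every $t\ge4$ there is a
$K_t$-minor-free one with $\rho_{3/2}(S)=\Omega(t^{4/3})$.
\end{proposition}

\begin{remark}\label{rem:scale}
The radius $2\delta$ cannot be replaced by $2\delta+\varepsilon$, as is shown by
the leaves of a star with many edges of length $\delta+\varepsilon/2$. Moreover,
in contrast with Busemann surfaces, the point $v$ must depend on $\delta$.
Consider the planar graph with vertices $h$, $y_i$, $v_{ij}$ ($1\le i,j\le n$),
edges $y_iv_{ij}$ of length $1$, and edges $v_{ij}h$ of length $2$. Let $S$
consist of all vertices except $h$. The ball $B_1(y_i)$ contains $n$ points of
$S$ at mutual distance $2$, so $y_i$ needs $n$ balls for $\delta=1/2$. The ball
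$B_5(v_{ij})$ contains $n-1$ points $y_{i'}$ at mutual distance $6$, so $v_{ij}$
needs $n-1$ balls for $\delta=5/2$. Thus every point of $S$ fails at some scale.
The diametral pairs are the pairs $y_i,y_{i'}$, and they all fail at the same
scale.
\end{remark}

\section{Proofs}

Subsection~\ref{ss:aux} collects facts about Delaunay graphs and about the
subsets cut out by balls. Propositions~\ref{prop:main}--\ref{prop:lower} are
proved in Subsections~\ref{ss:main}--\ref{ss:lower}, and the theorems are
deduced in Subsection~\ref{ss:thm}.

\subsection{Auxiliary results}\label{ss:aux}

The first lemma reduces finite configurations in $X$ to graphs.

\begin{lemma}\label{lem:graph}
For every finite set $Z\subseteq X$ there is a connected graph $\Gamma$ in $X$
whose edges are geodesics, whose vertex set contains $Z$, and whose
shortest-path metric agrees with $d$ on $Z$.
\end{lemma}

\begin{proof}
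Start with the edgeless graph on $Z$ and treat the pairs $u,v\in Z$ one by one.
Let $\gamma$ be a geodesic from $u$ to $v$. Consider the current edges $e$ in
turn. For each remaining arc of $\gamma$ that meets $e$, replace its part between
its first and last points on $e$ by the subsegment of $e$ with the same ends.
This does not change the length, because $e$ is a geodesic. In the end we have a
path of length $d(u,v)$ made of pieces of old edges and of finitely many subarcs
of $\gamma$ whose interiors avoid the old edges. Add these subarcs to the graph,
and subdivide edges where necessary to obtain a simple graph.
\end{proof}

\begin{lemma}\label{lem:delaunay}
After deleting some vertices of degree at most one, the Delaunay graph of any
list of balls becomes a minor of a graph in $X$. Consequently, a
$K_t$-minor-free space is $(O(t\sqrt{\log t}),0)$-sparse, and a space of genus
at most $g$ is $(3,3g)$-sparse.
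\end{lemma}

\begin{proof}
Let $A_i=B_{r_i}(c_i)$. Apply Lemma~\ref{lem:graph} to the centers and to one
witness for each edge. For a vertex $u$ of $\Gamma$ put
$f_i(u)=r_i-d_\Gamma(c_i,u)$. Perturb the numbers $r_i$ so that the values
$f_i(u)$ are distinct at each vertex $u$, while keeping the strict inequalities
at the witnesses. Let $V_i$ be the set of vertices at which $f_i$ is the largest.
Along a shortest path towards $c_i$, no difference $f_i-f_k$ decreases. Hence a
nonempty set $V_i$ contains $c_i$ and induces a connected subgraph.

Let $ij$ be an edge with witness $z$, say with $z\in V_i$. Along a shortest path
from $z$ to $c_j$ we have $f_j>f_k$ for all $k\ne i,j$, so this path lies in
$V_i\cup V_j$. If $V_j\ne\varnothing$, then it ends in $V_j$, and so $\Gamma$
has an edge between $V_i$ and $V_j$. If $V_j=\varnothing$, then $c_j\in V_i$,
which determines $i$; thus $j$ has degree one. Deleting all $j$ with
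$V_j=\varnothing$ therefore leaves a minor of $\Gamma$.
\end{proof}

A ball $B$ \emph{cuts out} the subset $B\cap P$ from a finite set $P$. The next
lemma is the $\varepsilon$-net theorem \cite{HW}, in the form of \cite{BEHW},
applied with $\varepsilon=1/\tau^*$ to a normalized optimal fractional
transversal.

\begin{lemma}\label{lem:net}
Let $\F$ be a finite family whose members cut out at most $\pi(m)$ subsets from
any set of at most $m$ points, and let $\tau^*=\tau^*(\F)$. If $m\ge8\tau^*$ and
$2\pi(2m)<2^{m/(2\tau^*)}$, then $\tau(\F)\le m$. In particular, if $\F$ has
VC-dimension at most $t$, then $\tau(\F)=O(t\tau^*\log(2\tau^*))$.
\end{lemma}

In a $K_t$-minor-free space, balls have VC-dimension less than $t$ (compare
\cite{CEV,BT}). Indeed, if every pair of some $t$ points is cut out by a ball,
then the centers of these balls witness that the Delaunay graph of the points is
$K_t$, contrary to Lemma~\ref{lem:delaunay}. On surfaces we need a better
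estimate.

\begin{lemma}\label{lem:traces}
Let $G$ be a finite graph of genus at most $g$ with positive edge lengths, and
let $P$ be a set of $n$ vertices. The balls centered at vertices cut out at most
$n^3(g+1)$ nonempty subsets from $P$.
\end{lemma}

\begin{proof}
Subdividing edges and adding new vertices and very long edges destroys none of
these subsets. So we may assume that $G$ is the $1$-skeleton of a triangulation
of a closed connected surface $\Sigma$ of genus at most $g$.

For a vertex $u$, let $<_u$ order $P$ by the distance from $u$, with ties broken
by a fixed order of $P$. If $q<_up$ and $u'$ is on a shortest path from $u$ to
$q$, then $q<_{u'}p$. For $q\in P'\subseteq P$, define the \emph{cell of $q$ in
$P'$} as the set of vertices $u$ for which $q$ is the $<_u$-first element of
$P'$. By the previous observation, it contains $q$ and induces a connected
subgraph.

A nonempty subset cut out by a ball centered at $u$ has the form
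$\{p\}\cup\{q:q<_up\}$. We fix $p$, put $T(u)=\{q\in P:q<_up\}$, and show that
there are at most $n^2(g+1)$ different sets $T(u)$.

For $q\in P\setminus\{p\}$, put a $q$-mark on each edge $uv$ such that $q$ lies
in exactly one of $T(u),T(v)$. The marks on an edge are arranged as follows.
Going from $u$ to $v$, we first meet the marks of $T(v)\setminus T(u)$ in
increasing order of $<_v$, and then those of $T(u)\setminus T(v)$ in decreasing
order of $<_u$. This rule is symmetric in $u$ and $v$. Each triangle has zero or
two $q$-marks, and in the latter case we join them by a straight chord. We may
assume that no three chords are concurrent.

The $q$-chords form a union $\beta_q$ of disjoint simple closed curves. It
divides $\Sigma$ into exactly two regions, because both cells in $\{p,q\}$ are
connected. Since $k$ disjoint closed curves leave at least $k-g+1$ regions,
$\beta_q$ consists of at most $g+1$ curves. For a point $z$ on none of the
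curves, let $T(z)$ be the set of all $q$ such that $z$ is on the same side of
$\beta_q$ as $q$. This extends the definition for vertices. If $z$ lies on an
edge, then the ends $u,v$ of that edge can be named so that
\begin{equation}\label{eq:label}
T(z)=T(u)\cup I,\quad\text{where $I$ is a $<_v$-initial segment of }
T(v)\setminus T(u).
\end{equation}

Suppose that $\beta_q$ and $\beta_r$ cross in a triangle. We assert that its
corners lie in the three different cells in $\{p,q,r\}$. As the two chords cross,
the boundary of the triangle has points $z$ for which $T(z)\cap\{q,r\}$ equals
each of $\varnothing$, $\{q\}$, and $\{r\}$. Write $T(z)$ as in
\eqref{eq:label}. If $T(z)\cap\{q,r\}=\varnothing$, then $u$ is in the cell of
$p$. Suppose that $T(z)\cap\{q,r\}=\{q\}$, so that $r\notin T(u)$. If
$q\in T(u)$, then $q<_up<_ur$ and $u$ is in the cell of $q$. Otherwise $q\in I$,
and $r$ is either outside $T(v)$ or comes after $I$ in $T(v)\setminus T(u)$. In
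both cases $q<_vp$ and $q<_vr$, so $v$ is in the cell of $q$. The case of $\{r\}$
is symmetric, and the assertion follows.

If $\beta_q$ and $\beta_r$ cross in $m$ triangles, insert a vertex in each of
them, join it to the corners, and contract the three cells. This gives $K_{3,m}$,
so $m\le2g+2$. Hence the union $\beta$ of all the curves has
$V\le(n-1)(n-2)(g+1)$ crossings and $C\le(n-1)(g+1)$ components. Viewed as a
graph, $\beta$ has cycle rank $V+C$. It therefore divides $\Sigma$ into at most
$1+V+C\le n^2(g+1)$ regions, and $T$ is constant on each region.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{ss:main}

We shrink each neighbor of a ball $B$ towards $B$, until it meets only a small
part of the packing $x$. The shrunken balls form the new members of $\F^+$, and
Claim~\ref{cl:heavy} shows that they are cheap to pierce. Then we assign to $B$
the first points of $\mu$ encountered when these balls grow back. By
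Claim~\ref{cl:share}, this assignment is sparse on average.

Put $s=16a$. The \emph{load} of a ball $D$ of $X$ is the sum of $x_A$ over all
$A\in\F$ meeting $D$. We call $D$ \emph{heavy} if its load is at least $s$.

\begin{claim}\label{cl:heavy}
Any fractional packing $y$ of a finite family of heavy balls satisfies
$|y|\le M+4b/a$.
\end{claim}

\begin{proof}
Form a random list by selecting, independently, each $A\in\F$ with probability
$x_A/4$ and each heavy ball $D$ with probability $y_D/4$. (A ball belonging to
both families is treated as two balls.) Suppose that $A$ meets $D$, and fix
$z\in A\cap D$. The selection probabilities of the other balls containing $z$
sum to at most $1/2$. So with probability at least $x_Ay_D/32$, the balls $A$ and
$D$ are the only selected balls containing $z$. In that case they are adjacent in
the Delaunay graph of the list. Comparing with the expected length of the list,
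we obtain
\[
\frac{s|y|}{32}\le\frac1{32}\sum_{A\cap D\ne\varnothing}x_Ay_D
\le\frac{a(M+|y|)}4+b .
\]
Since $s=16a$, the claim follows.
\end{proof}

Consider an ordered pair $(B,B')$ with $B\in\F$ and $B'=B_r(c)\in N_\F(B)$. By
general position, there is a point $w\in B'$ with $f_B(w)>0$. Fix such a point
and a geodesic from $w$ to $c$. For $0\le\theta\le r$, let $z_\theta$ be the
point of this geodesic at distance $\min\{\theta,d(w,c)\}$ from $w$, and put
$D_\theta=B_\theta(z_\theta)$. Thus $D_0=\{w\}$ and $D_r=B'$. For any ball or
point $A$, the function
\[
\varphi_A(\theta)=f_A(z_\theta)+\theta
\]
is continuous and nondecreasing, and $A$ meets $D_\theta$ if and only if
$\varphi_A(\theta)\ge0$. In particular, the balls $D_\theta$ increase with
$\theta$, and $\varphi_B(\theta)>0$ for all $\theta$.

Let $\theta_1$ be the least $\theta$ for which $D_\theta$ is heavy, and let
$\theta_1=r$ if there is none. Put $D(B,B')=D_{\theta_1}\subseteq B'$, and let
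$\F^+$ consist of $\F$ and all the balls $D(B,B')$. Each member of $\F^+$ belongs
to $\F$ or is heavy. By Claim~\ref{cl:heavy}, every fractional packing of $\F^+$
has weight at most $\tau^*(\F)+M+4b/a$, which is the required bound on
$\tau^*(\F^+)$.

Now let $\mu$ be a fractional transversal of $\F^+$, and fix a linear order
$\prec$ on its support $P$. For a pair $(B,B')$ and a point $p\in P\cap D(B,B')$,
the \emph{entry time} of $p$ is the least $\theta$ with $p\in D_\theta$. Sort
$P\cap D(B,B')$ by entry time, breaking ties by $\prec$. Let $P(B,B')$ be the
shortest initial segment of $\mu$-weight at least $1$, and put
\[
U_B=\bigcup_{B'\in N_\F(B)}P(B,B').
\]
Since $P(B,B')\subseteq B'$, the restriction of $\mu$ to $U_B$ is a fractional
transversal of $N_\F(B)$.

\begin{claim}\label{cl:share}
$\sum_{B\in\F}x_B\,\mu(U_B)\le8aM+128a^2|\mu|+512ab$.
\end{claim}

\begin{proof}
Choose small numbers $\varepsilon_p>0$, $p\in P$, strictly decreasing along
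$\prec$. Form a random list by selecting, independently, each $A\in\F$ with
probability $x_A/(4s)$ and each ball $B_{\varepsilon_p}(p)$ with probability
$\mu(p)/4$.

Let $p\in U_B$, and fix $B'$ with $p\in P(B,B')$. Let $\theta\le\theta_1$ be the
entry time of $p$ for this pair, so that $\varphi_p(\theta)=0$. The
\emph{rivals} of $(B,p)$ are the balls $A\in\F\setminus\{B\}$ with
$\varphi_A(\theta)>0$, and the balls $B_{\varepsilon_q}(q)$ such that $q$ comes
before $p$ in $P(B,B')$.

The rivals of the first kind have total $x$-weight less than $s$. Indeed, if
$\theta=0$, then they all contain $w$. If $\theta>0$, then by continuity they all
meet some $D_{\theta'}$ with $\theta'<\theta$, and this ball is not heavy. The
rivals of the second kind have total $\mu$-weight less than $1$. Hence, with
probability at least $x_B\mu(p)/(32s)$, both $B$ and $B_{\varepsilon_p}(p)$ are
selected and no rival is.

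In this event, $z_\theta$ witnesses that these two balls are adjacent in the
Delaunay graph. To see this, compare the values $f_A(z_\theta)+\theta$ over the
selected balls $A$. For $B$ the value is $\varphi_B(\theta)>0$, and for
$B_{\varepsilon_p}(p)$ it is $\varepsilon_p$. For any other selected member of
$\F$ it is at most $0$. For any other selected $B_{\varepsilon_q}(q)$ it is
$\varphi_q(\theta)+\varepsilon_q$, where either $\varphi_q(\theta)<0$, or
$\varphi_q(\theta)=0$ and $p\prec q$. In both cases this value is less than
$\min\{\varphi_B(\theta),\varepsilon_p\}$, provided that the numbers
$\varepsilon_q$ are small enough. There are finitely many triples $(B,B',p)$, so
one choice of these numbers works for all of them.

Different pairs $(B,p)$ give different edges. Taking expectations,
\[
\frac1{32s}\sum_{B\in\F}x_B\,\mu(U_B)\le a\Big(\frac M{4s}+\frac{|\mu|}4\Big)+b,
\]
which is the claim.
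\end{proof}

Dividing the inequality of Claim~\ref{cl:share} by $M$, we find a ball $B$ with
$x_B>0$ for which $U=U_B$ satisfies the required bound. This proves
Proposition~\ref{prop:main}.\qed

\subsection{Proof of Proposition~\ref{prop:round}}\label{ss:round}

By Lemmas~\ref{lem:graph} and~\ref{lem:traces}, the members of $\F$ cut out at
most $1+m^3(g+1)$ subsets from any $m$ points. Part (i) thus follows from
Lemma~\ref{lem:net}.

For part (ii), we start from a multiset that meets every ball many times, and we
thin it repeatedly. Let $k_0$ be a sufficiently large absolute integer, and let
$k_i=k_0^{2^i}$. Take an optimal fractional transversal $\mu$ and an index $i$
such that $k_i$ exceeds the size of its support. Take $\lceil k_i\mu(p)\rceil$
copies of each point $p$ of the support. There are at most $k_i(\tau^*+1)$
copies, and each ball of $\F$ contains at least $k_i$ of them.

Apply Lemma~\ref{lem:graph} to the support of $\mu$ and the centers of the balls.
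Represent each copy of $p$ by a new leaf attached to $p$, and call the resulting
graph $\Gamma$; it has genus at most $g$. A ball is said to \emph{contain} this
leaf if it contains $p$. Give the new edges very small generic lengths. Then, from
any old vertex, the distances to the new leaves are distinct, and their order
refines the order of the distances to the points of attachment.

\begin{claim}\label{cl:thin}
Let $k\ge k_0$, let $P$ be a set of new leaves, and put $Q=|P|/k+g$. There are
sets $R,P'\subseteq P$ such that
\[
|R|+|P'|/\sqrt k+g\le(1+2k^{-1/8})\,Q,
\]
and every ball of $\F$ containing at least $k$ elements of $P$ contains an
element of $R$ or at least $\sqrt k$ elements of $P'$.
\end{claim}

\begin{proof}
For each ball of $\F$ containing at least $k$ elements of $P$, consider the $k$
elements of $P$ nearest to its center. They are contained in the ball, and we
call the set they form a \emph{$k$-set}. Let $J$ be the graph on $P$ in which two
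elements are adjacent if they lie in a common $k$-set.

Select each element of $P$ independently with probability $1/k$, and consider the
Delaunay graph of the selected points in the metric graph of $\Gamma$. An edge of
$J$ appears in it with probability at least
$k^{-2}(1-1/k)^{k-2}\ge1/(3k^2)$, the witness being the center of the $k$-set.
By Lemma~\ref{lem:delaunay}, $J$ has at most $3k^2(3|P|/k+3g)=9k^2Q$ edges. So
the set $R_1$ of elements of degree more than $k^3$ in $J$ satisfies
$|R_1|\le18Q/k$.

Next we count the $k$-sets that avoid $R_1$. For $v\in P\setminus R_1$, let $P_v$
be the closed neighborhood of $v$ in $J-R_1$, so that $|P_v|\le2k^3$. Let
$\Gamma_v$ be the subgraph of $\Gamma$ induced by the vertices whose nearest
element of $P$ lies in $P_v$, and let $g_v$ be its genus. Consider a $k$-set $K$
that contains $v$, avoids $R_1$, and has center $c$. Then $K\subseteq P_v$. Let
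$u$ be a vertex on a shortest path from $c$ to some $p\in K$, and let $q$ be the
element of $P$ nearest to $u$. Then
$d_\Gamma(c,q)\le d_\Gamma(c,u)+d_\Gamma(u,p)=d_\Gamma(c,p)$, whence $q\in K$.
Thus these shortest paths lie in $\Gamma_v$. All other distances can only grow
when passing to $\Gamma_v$, so $K$ is cut out from $P_v$ by a ball of $\Gamma_v$.
By Lemma~\ref{lem:traces}, there are at most $8k^9(g_v+1)$ such sets $K$.

Each $P_v$ meets $P_{v'}$ for at most $k^6$ elements $v'\ne v$. Hence
$P\setminus R_1$ can be split into at most $2k^6$ classes such that, within a
class, the sets $P_v$ are pairwise disjoint. The corresponding graphs $\Gamma_v$
are then vertex-disjoint, so their genera sum to at most $g$. Consequently, the
number of $k$-sets avoiding $R_1$ is at most
\[
8k^9(|P|+2k^6g)\le16k^{15}Q .
\]

Let $P'$ contain each element of $P$ independently with probability
$(1+k^{-1/8})/\sqrt k$. By Chernoff's bound, a given $k$-set has fewer than
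$\sqrt k$ elements in $P'$ with probability at most $\exp(-k^{1/4}/4)$. Let $R$
consist of $R_1$ and of one element from each $k$-set that avoids $R_1$ and has
fewer than $\sqrt k$ elements in $P'$. Then the condition on the balls holds. The
expected value of $|R|+|P'|/\sqrt k+g$ is at most
\[
\Big(\frac{18}k+16k^{15}e^{-k^{1/4}/4}+1+k^{-1/8}\Big)Q\le(1+2k^{-1/8})\,Q,
\]
because $k\ge k_0$. Some outcome satisfies the same bound.
\end{proof}

Apply Claim~\ref{cl:thin} successively with $k=k_i,k_{i-1},\dots,k_1$, starting
with the set of all new leaves and each time replacing $P$ by $P'$. Let $\Phi$ be
the total size of the sets $R$ obtained so far, plus the current value of
$|P|/k+g$. Initially $\Phi\le\tau^*+1+g$, and the step with parameter $k$
multiplies $\Phi$ by at most $1+2k^{-1/8}$. The product of these factors is
bounded by an absolute constant. At the end, every ball of $\F$ contains an
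element of one of the sets $R$ or of the last set $P$. The points of attachment
of these elements form a transversal of size at most $k_0\Phi=O(\tau^*+g)$.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{ss:lower}

For integers $m\ge2$ and $k\ge1$, define a graph $G_{m,k}$ with unit edge
lengths as follows. Its \emph{roots} are the pairs $(i,j)$ with $1\le i\le m$ and
$1\le j\le2k-1$, and $(i,j)$ is adjacent to $(i',j)$ for all $i'\ne i$. For each
$i$ and each $k$-element set $I\subseteq\{1,\dots,2k-1\}$ there is a \emph{hub}
$(i,I)$, adjacent to the roots $(i,j)$ with $j\in I$. Let $S$ be the set of hubs.
Any two of the sets $I$ intersect, so $S$ has diameter at most $3$.

Let $z$ be a point of an edge $e$. If a hub $h$ is within distance $3/2$ of $z$,
then $z$ lies on an edge at $h$ or is within distance $1/2$ of a root adjacent to
$h$. In both cases $h$ is adjacent to a root that is an end of $e$. Thus a
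covering of $S$ by $\rho$ balls of radius $3/2$ yields at most $2\rho$ roots such
that every hub is adjacent to one of them. For each $i$, these include at least
$k$ roots $(i,j)$, since otherwise some hub $(i,I)$ is missed. Therefore
$\rho_{3/2}(S)\ge mk/2$.

The graph $G_{m,k}$ has at most $km^2+mk4^k$ edges. For $m\ge4$ and
$k=\lfloor\log_4m\rfloor$, its genus is therefore at most $2km^2$. Taking the
largest $m$ with $2km^2\le g$, we get $mk=\Omega(\sqrt{g\log g})$.

For the second assertion, let $m=2k-1$. Add all edges $(i,j)(i,j')$. The roots
now induce a graph with fewer than $m^3$ edges, and the neighborhood of each hub
is a clique of size $k$ in it. A $K_t$-minor with $t>k+1$ would thus be a minor
of the graph on the roots, which forces $\binom t2<m^3$. Hence $G_{m,k}$ is
$K_t$-minor-free for some $t=O(m^{3/2})$, while $\rho_{3/2}(S)\ge m^2/4$. For
bounded $g$ and $t$, both assertions are trivial.\qed

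\subsection{Proof of Theorems~\ref{thm:minor} and~\ref{thm:genus}}\label{ss:thm}

Let $\F$ be tame, and suppose that $\tau(N_\F(B))>c$ for all $B\in\F$, where $c$
is an integer. We bound $c$ from above.

We first pass to a finite family. The numbers $\tau^*$ of the finite subfamilies
of $\F$ have a supremum $M_0\le\tau(\F)<\infty$. Choose a finite subfamily $\F_0$
with a fractional packing $x$ of weight $M\ge\max\{1,M_0/2\}$. All balls of $\F$
lie in one compact set $K$. For each ball, the $c$-tuples of points of $K$ that
meet it form a closed subset of $K^c$. By compactness, for each $B\in\F_0$ some
finite subfamily of $N_\F(B)$ has no transversal of size $c$. Let $\F_1$ be the
union of $\F_0$ and these subfamilies, and extend $x$ to $\F_1$ by zero. Then
\begin{equation}\label{eq:finite}
\tau^*(\F_1)\le2M,\qquad\text{and}\qquad
\tau(N_{\F_1}(B))>c\ \text{ whenever }x_B>0 .
\end{equation}
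Increase all radii in $\F_1$ by a small generic amount. As balls are compact,
this does not change which subfamilies have a common point. So
\eqref{eq:finite} is preserved, $x$ remains a fractional packing, and $\F_1$ is
now in general position. Let $\F_1^+$ be given by Proposition~\ref{prop:main}.

\medskip\noindent{\sf Case 1:} $X$ is $K_t$-minor-free.

By Lemma~\ref{lem:delaunay} we may take $a=O(t\sqrt{\log t})$ and $b=0$. An
optimal fractional transversal $\mu$ of $\F_1^+$ satisfies $|\mu|\le3M$.
Proposition~\ref{prop:main} gives a ball $B$ with $x_B>0$ and
\[
\tau^*(N_{\F_1}(B))\le8a+384a^2=O(t^2\log t).
\]
Balls have VC-dimension less than $t$, so Lemma~\ref{lem:net} yields
$c<\tau(N_{\F_1}(B))=O(t^3\log^2t)$. This proves Theorem~\ref{thm:minor}.

\medskip\noindent{\sf Case 2:} $X$ has genus at most $g$.

If $M\le\sqrt{g/\log g}$, then by \eqref{eq:finite} and
Proposition~\ref{prop:round}(i),
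\[
c<\tau(\F_1)=O(M\log g)=O(\sqrt{g\log g}).
\]
Suppose that $M>\sqrt{g/\log g}$. By Lemma~\ref{lem:delaunay} we may take $a=3$
and $b=3g$, so $\tau^*(\F_1^+)\le3M+4g$. By Proposition~\ref{prop:round}(ii),
$\F_1^+$ has a transversal of size $O(M+g)$. Apply Proposition~\ref{prop:main} to
its indicator function $\mu$. The restriction of $\mu$ to $U$ is again an
indicator function, so it describes a transversal of $N_{\F_1}(B)$. Hence
\[
c<\mu(U)=O(1+g/M)=O(\sqrt{g\log g}).
\]

Finally, for the set $S$ of Proposition~\ref{prop:lower} and $\delta=3/2$, we
have $B_{2\delta}(v)\cap S=S$ for every $v\in S$. Thus both bounds of
Theorem~\ref{thm:genus} are optimal up to a constant factor.\qed

\section{Open questions}

Three problems are left open by our results.

\begin{question}
What is the order of the best weak doubling constant of $K_t$-minor-free spaces?
Theorem~\ref{thm:minor} and Proposition~\ref{prop:lower} only place its exponent
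between $4/3$ and $3$.
\end{question}

\begin{question}
What is the best weak doubling constant of planar graphs? The constant given by
our proof is much larger than the value 19 obtained in \cite{CEN} for Busemann
surfaces.
\end{question}

\begin{question}
Doubling spaces and minor-free graphs both have finite Assouad--Nagata dimension,
for different reasons. Does every geodesic space with the weak doubling property
have finite Assouad--Nagata dimension?
\end{question}

\end{document}
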